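\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\limd}{\xrightarrow{\ \mathrm d\ }}
\newcommand{\one}{\bm 1}
\newcommand{\sB}{\mathsf B}
\newcommand{\sL}{\mathsf L}
\newcommand{\sH}{\mathsf H}
\newcommand{\sV}{\mathsf V}
\newcommand{\sT}{\mathsf T}
\newcommand{\sg}{\mathsf g}
\newcommand{\sy}{\mathsf y}
\newcommand{\pp}{\mathsf p}
\newcommand{\su}{\mathsf u}
\newcommand{\sa}{\mathsf a}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{arg\,min}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
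\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\title[Null covariates in multinomial logistic regression]{Multinomial Logistic Regression: A Short Proof of Asymptotic Normality on Null Covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Tan and Bellec on the multinomial logistic maximum-likelihood estimate (MLE) when the dimension is comparable to the sample size: after an observable normalization, the coefficients of a null covariate are asymptotically Gaussian. We compare the MLE with the fit that omits the tested covariate, using one Taylor expansion and one identity between projections. Beyond elementary probability, the only input is the standard bound on the extreme singular values of a Gaussian matrix. The argument also removes the assumption that the labels follow a multi-index model.
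\end{abstract}
\maketitle

\section{Introduction}

Minimizing the cross-entropy is the usual way to regress a categorical response on $p$ features, and the usual tests on the fitted coefficients treat $p$ as fixed. We consider $K+1$ classes, with $K$ constant, and let $p$ grow in proportion to the sample size $n$. In this regime \citet{TB} found a statistic, built from the MLE, whose limit law is known whenever the tested feature is irrelevant. Our purpose is to prove their theorem by elementary means.

\smallskip
\paragraph{\emph{The case of two classes.}}
\citet{SC} showed that the Fisher information understates the variance of a null coefficient of the logistic MLE when $p/n$ has a positive limit. They expressed the correct variance through a system of three equations, valid in the region where the MLE exists \citep{CS}. \citet{ZSC} treated correlated Gaussian features, and \citet{Bellec} replaced the solution of the system by quantities computed from the data.

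\smallskip
\paragraph{\emph{Three or more classes.}}
Deterministic descriptions of cross-entropy minimizers were obtained by \citet{Loureiro} for Gaussian mixtures and by \citet{AMS} through the Kac--Rice formula. The theorem of \citet{TB} instead uses observable matrices, and theirs is the only proof of it that we know. They rotate the design so that $p-K$ columns become exchangeable, and differentiate the MLE with respect to the design. They then show that the normalized residuals are Lipschitz in the design on a good event, extend them beyond that event by Kirszbraun's theorem, and apply the second-order Stein formula of \citet{BZ}. None of these steps appears below.

\smallskip
\paragraph{\emph{Leaving out a predictor.}}
The idea of comparing an M-estimate with the fit that omits one predictor comes from \citet{EBBLY} and \citet[Section~4]{EK}. It was developed by \citet{LBE}, and for the binary logistic loss by \citet{SCC} and \citet{SC}. These are the closest antecedents of our proof. In particular, \eqref{eq:linear} below is a matrix version of their approximation of a coefficient by the ratio of a score to a Schur complement; see \citet[Proposition~B.3 of the arXiv version]{LBE}. We also borrow the device of bounding the Hessian from below by discarding the rows with large fitted values, which is used by \citet{SCC}, \citet{Bellec} and \citet{TB}.

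\smallskip
\paragraph{\emph{Notation.}}
We write $[n]=\{1,\dots,n\}$, $e_k$ for a canonical basis vector, $\one$ for an all-ones vector, $\otimes$ for the Kronecker product and $A^\dagger$ for the Moore--Penrose inverse. The Euclidean, operator and Frobenius norms are $\|\cdot\|$, $\|\cdot\|_{op}$ and $\|\cdot\|_F$, and $\preceq$ is the positive semi-definite order. An event holds with high probability (w.h.p.) if its probability tends to one. A quantity is $O_P(a_n)$ if its norm divided by $a_n$ is bounded in probability. Quantities defined only w.h.p.\ may be given any value on the remaining event.

\subsection{The multinomial logistic MLE}
The data are $(x_i,\sy_i)_{i\in[n]}$ with $x_i\in\R^p$ and $\sy_i\in\R^{K+1}$; a label $k$ is encoded as $\sy_i=e_k$. The matrices $X$ and $Y$ have rows $x_i^T$ and $\sy_i^T$. An MLE is any
\begin{equation}\label{eq:mle}
\hat\sB\in\argmin_{\sB\in\R^{p\times(K+1)}}\sum_{i=1}^n\sL_i(\sB^Tx_i),
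\qquad
\sL_i(\su)=-\sy_i^T\su+\log\sum_{k=1}^{K+1}e^{\su_k}.
\end{equation}
Let $\hat\pp_i$ be the probability vector with entries proportional to $\exp(x_i^T\hat\sB e_k)$. At $\hat\sB^Tx_i$, the loss $\sL_i$ has gradient $\sg_i=\hat\pp_i-\sy_i$ and Hessian $\sH_i=\diag(\hat\pp_i)-\hat\pp_i\hat\pp_i^T$. Set
\[
\sV_i=\sH_i-(\sH_i\otimes x_i^T)\Bigl[\sum_{l=1}^n\sH_l\otimes(x_lx_l^T)\Bigr]^\dagger(\sH_i\otimes x_i).
\]
Adding one vector to all columns of $\hat\sB$ gives another minimizer. The log-odds coefficients $\hat A\in\R^{p\times K}$, with entries $\hat A_{jk}=\hat\sB_{jk}-\hat\sB_{j(K+1)}$, are unaffected by such a shift.

\subsection{Testing the $j$-th feature}
The covariate $j\in[p]$ is called null if
\begin{equation}\label{eq:H0}
H_0:\quad \sy_i\text{ and }x_{ij}\text{ are conditionally independent given }(x_{ij'})_{j'\ne j}.
\end{equation}
Under $H_0$ and a Gaussian design, the residual of the $j$-th column given the other columns is independent of the fit that omits it. The score of that fit in the direction of the residual is therefore exactly Gaussian, conditionally on the other columns and the labels. We show that the statistic of Tan and Bellec is this score, standardized, up to a vanishing error.

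Two observations keep the proof short. (i) If the Taylor expansion of the gradient is multiplied by the weighted residual of the omitted column, an $O_P(1)$ bound on the total change of the fitted values is enough to control the remainder. No approximation of the other coefficients is needed. (ii) The resulting Schur complement can be compared directly with $\sum_i\sV_i$ by a resolvent-type identity. No observation is left out and no limiting equation is solved.

\section{Main result: the limit law of $\hat\sB^Te_j$ and $\hat A^Te_j$ under $H_0$}

Let $n\to\infty$. The integer $K\ge1$ and the constants $\delta>1$ and $\gamma,\tau>0$ are fixed, while $p$, $j$ and the law of the data may depend on $n$.

\begin{assumption}\label{as:X}
We have $p/n\le\delta^{-1}$. The pairs $(x_i,\sy_i)$ are i.i.d., $x_i\sim N(\bm0,\Sigma)$ with $\Sigma$ invertible, and $\sy_i$ has nonnegative entries that sum to one.
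\end{assumption}

\begin{assumption}\label{as:Y}
W.h.p., for every $k\in[K+1]$, at least $\gamma n$ indices $i$ satisfy $\sy_{ik}=1$.
\end{assumption}

\begin{assumption}\label{as:MLE}
W.h.p., \eqref{eq:mle} has a solution and $\|X\hat\sB(I_{K+1}-\frac{\one\one^T}{K+1})\|_F^2\le n\tau$.
\end{assumption}

These conditions follow from Assumptions 2.1--2.4 of \citet{TB}, which also require $p\to\infty$, one-hot responses, and that $\sy_i$ depend on $x_i$ only through $K$ linear forms. Averages of repeated labels, the subject of their Theorem~S1.1, are covered as well. Write $\Omega=\Sigma^{-1}$.

\begin{theorem}[{\citealp[Theorem 2.1]{TB}}]\label{thm:B}
Suppose that Assumptions \ref{as:X}--\ref{as:MLE} hold and that $j$ satisfies \eqref{eq:H0}. For any minimizer $\hat\sB$ in \eqref{eq:mle},
\begin{equation}\label{eq:main}
\sT=\sqrt{\frac n{\Omega_{jj}}}\Bigl(\Bigl(\frac1n\sum_{i=1}^n\sg_i\sg_i^T\Bigr)^{1/2}\Bigr)^\dagger\Bigl(\frac1n\sum_{i=1}^n\sV_i\Bigr)\hat\sB^Te_j
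\limd N\Bigl(\bm0,I_{K+1}-\frac{\one\one^T}{K+1}\Bigr).
\end{equation}
\end{theorem}

The proof, in Section~\ref{sec:proofB}, shows more precisely that $\sT$ is within $O_P(\sqrt{\log(n)/n})$ of a vector having exactly the limit law. The version for log-odds follows in Section~\ref{sec:proofA}.

\begin{theorem}[{\citealp[Theorem 2.2]{TB}}]\label{thm:A}
Let $R=(I_K,\bm0_K)^T\in\R^{(K+1)\times K}$, and let $\sT_A$ be the statistic \eqref{eq:main} with $R\hat A^Te_j$ in place of $\hat\sB^Te_j$. Under the conditions of Theorem~\ref{thm:B},
\[
\Bigl(I_K+\frac{\one\one^T}{\sqrt{K+1}+1}\Bigr)R^T\sT_A\limd N(\bm0,I_K),
\qquad
\|\sT_A\|^2\limd\chi^2_K.
\]
\end{theorem}

\section{Discussion and future work}

The proof accounts for both matrices in \eqref{eq:main}. To first order, $\sum_i\sg_i\sg_i^T$ is the conditional covariance of the score of the omitted column, and $\sum_i\sV_i$ is the conditional mean of the curvature in that direction after the other coefficients are refitted. On the way to their theorem, \citet[Theorem~S5.1]{TB} obtain a mean-square bound of order $1/(p-K)$ on a good event, for general losses. We neither use nor reprove that bound.

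Two questions raised in their paper are not settled here. The first is the range of parameters in which Assumption~\ref{as:MLE} holds, which we take as a hypothesis just as they do. The second is the extension to non-Gaussian designs. For correlated non-Gaussian features, the residual of one column need not be independent of the other columns, and our argument relies on that independence.

\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{S\arabic{section}}

\begin{center}\Large Supplementary Material\end{center}

\section*{Organization of the proofs}
Section~\ref{sec:param} rewrites the statistic in $K$ coordinates and states two lemmas. Section~\ref{sec:argument} proves Theorem~\ref{thm:B} in four steps, and Section~\ref{sec:lemmas} proves the lemmas. Theorem~\ref{thm:A} is deduced in Section~\ref{sec:proofA}.

\section{Proof of Theorem \ref{thm:B}}\label{sec:proofB}

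\subsection{An identifiable parametrization}\label{sec:param}
As in \citet{TB}, let the columns of $Q\in\R^{(K+1)\times K}$ be an orthonormal basis of $\one^\perp$, and put $L_i(u)=\sL_i(Qu)$. Since $\sL_i$ is invariant under shifts along $\one$, we have $\sL_i(\su)=L_i(Q^T\su)$. Hence $\hat B=\hat\sB Q$ minimizes $\sum_iL_i(B^Tx_i)$ over $B\in\R^{p\times K}$.

We work with fitted values. Split each $u\in\R^{nK}$ into blocks $u_1,\dots,u_n\in\R^K$, and each $nK\times nK$ matrix $M$ into $K\times K$ blocks $M_{il}$. Let
\[
F(u)=\sum_{i=1}^nL_i(u_i),\qquad
\cX=\{(B^Tx_i)_{i\in[n]}:B\in\R^{p\times K}\},\qquad
\hat u=(\hat B^Tx_i)_{i\in[n]}.
\]
W.h.p.\ $\hat u$ minimizes $F$ on the subspace $\cX$ and $\|\hat u\|^2\le n\tau$. Define
\[
g=\nabla F(\hat u),\qquad D=\nabla^2F(\hat u)=\diag(H_1,\dots,H_n),\qquad \Gamma=\sum_{i=1}^ng_ig_i^T,
\]
so that $\sg_i=Qg_i$ and $\sH_i=QH_iQ^T$.

\begin{lemma}[The loss]\label{lem:loss}
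Let $\psi(r)=e^{-2r}/(K+1)$. For all $u,u'\in\R^K$,
\begin{gather*}
\|\nabla L_i(u)\|\le\sqrt2,\qquad \psi(\|u\|)I_K\preceq\nabla^2L_i(u)\preceq I_K,\\
\|\nabla^2L_i(u)-\nabla^2L_i(u')\|_F\le3\|u-u'\|.
\end{gather*}
\end{lemma}

\begin{lemma}[Non-degeneracy]\label{lem:nondeg}
There is a constant $c=c(K,\delta,\gamma,\tau)>0$ such that w.h.p.
\begin{enumerate}
\item[(a)] $v^T\nabla^2F(u)v\ge c\|v\|^2$ for all $v\in\cX$ and all $u\in\R^{nK}$ with $\|u\|\le(\sqrt\tau+1)\sqrt n$;
\item[(b)] $\Gamma\succeq cnI_K$.
\end{enumerate}
\end{lemma}

By Lemma~\ref{lem:loss}, $0\prec D\preceq I$. Let $P$ be the orthogonal projection onto $\cX$ for the inner product $u^TDv$, and set $M=D(I-P)$. Then
\begin{equation}\label{eq:M}
M=M^T=(I-P)^TD,\qquad 0\preceq M\preceq D\preceq I,\qquad Mv=0\ \text{ for }v\in\cX.
\end{equation}
Explicitly, $P=\mathbf X(\mathbf X^TD\mathbf X)^{-1}\mathbf X^TD$, where $\mathbf X$ has block rows $I_K\otimes x_i^T$ and almost surely has full column rank. Therefore
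\[
M_{ii}=H_i-(H_i\otimes x_i^T)\Bigl[\sum_{l=1}^nH_l\otimes(x_lx_l^T)\Bigr]^{-1}(H_i\otimes x_i).
\]
If $U^TU=I$ and $A\succ0$, then $(UAU^T)^\dagger=UA^{-1}U^T$ and $(UAU^T)^{1/2}=UA^{1/2}U^T$. Taking $U=Q\otimes I_p$ gives $\sV_i=QM_{ii}Q^T$. Taking $U=Q$ then gives, w.h.p.,
\begin{equation}\label{eq:T}
\sT=Q\,\Gamma^{-1/2}Vb,\qquad\text{where }V=\sum_{i=1}^nM_{ii},\quad b=\Omega_{jj}^{-1/2}\hat B^Te_j.
\end{equation}
As $QQ^T=I_{K+1}-\frac{\one\one^T}{K+1}$, it remains to prove $\Gamma^{-1/2}Vb\limd N(\bm0,I_K)$.

\subsection{Omitting the tested column}\label{sec:argument}
Let $W$ be $X$ without its $j$-th column. Gaussian regression gives
\[
Xe_j=W\theta+\Omega_{jj}^{-1/2}z,
\]
with $\theta$ deterministic and $z\sim N(\bm0,I_n)$ independent of $W$. By $H_0$ and the independence of the observations, conditioning further on $Y$ does not change the law of $Xe_j$ given $W$. Thus \emph{$z$ is independent of $(W,Y)$}.

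Let $\tilde\cX\subset\cX$ be defined like $\cX$, with $W$ in place of $X$. Let $J=z\otimes I_K$ be the $nK\times K$ matrix with blocks $z_iI_K$. The last display shows that $\cX=\tilde\cX+\range(J)$ and $\hat u-Jb\in\tilde\cX$.

Let $\tilde u$ be the minimizer of $F$ on $\tilde\cX$, or $0$ if there is none. When $\hat u$ exists, the strictly convex function $F$ has bounded sublevel sets in $\cX$, so the minimum on $\tilde\cX$ is attained too. Define $\tilde g,\tilde D,\tilde\Gamma,\tilde P,\tilde M,\tilde V$ as before, with $(\tilde u,\tilde\cX)$ in place of $(\hat u,\cX)$. All of these are functions of $(W,Y)$, and the analogue of \eqref{eq:M} holds for $\tilde M$. With $\Delta=\hat u-\tilde u$, optimality gives, w.h.p.,
\begin{equation}\label{eq:kkt}
g\perp\cX,\qquad \tilde g\perp\tilde\cX,\qquad \Delta-Jb\in\tilde\cX.
\end{equation}
Finally, define the score $s=J^T\tilde g=\sum_iz_i\tilde g_i$. Given $(W,Y)$ it has law $N(\bm0,\tilde\Gamma)$. In particular $\E\|s\|^2\le2n$, so $s=O_P(\sqrt n)$.

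\begin{proof}[Proof of Theorem \ref{thm:B}]
We work on the events of Assumption~\ref{as:MLE} and Lemma~\ref{lem:nondeg}. Conditional laws and moments are computed without this restriction.

\smallskip\noindent
\emph{Step 1: the two fits are close.}
By \eqref{eq:kkt}, $\|\Delta\|\ge\dist(Jb,\tilde\cX)=\|b\|\dist(z,\range W)$. The square of the last distance is $\chi^2_{n-p+1}$ and $n-p\ge(1-\delta^{-1})n$, so $\|b\|\le O_P(n^{-1/2})\|\Delta\|$.

Lemma~\ref{lem:nondeg}(a) applies at $\hat u-t\Delta$ as long as $t\|\Delta\|\le\sqrt n$, and the Hessian is positive everywhere. Using \eqref{eq:kkt} again,
\begin{align*}
c\|\Delta\|\min(\|\Delta\|,\sqrt n)
&\le\int_0^1\Delta^T\nabla^2F(\hat u-t\Delta)\Delta\,dt\\
&=\Delta^T(g-\tilde g)=-b^Ts\le O_P(1)\|\Delta\|.
\end{align*}
Hence $\min(\|\Delta\|,\sqrt n)=O_P(1)$, and consequently
\begin{equation}\label{eq:close}
\Delta=O_P(1),\qquad b=O_P(n^{-1/2}).
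\end{equation}
For every $v$, Lemma~\ref{lem:nondeg}(a) gives $c\|Pv\|^2\le(Pv)^TD(Pv)\le v^TDv\le\|v\|^2$. By \eqref{eq:close} the lemma also applies at $\tilde u$ w.h.p., so that
\begin{equation}\label{eq:proj}
\|P\|_{op}\le c^{-1/2},\qquad\|\tilde P\|_{op}\le c^{-1/2}\qquad\text{w.h.p.}
\end{equation}

\smallskip\noindent
\emph{Step 2: a linear equation for $b$.}
Write $g=\tilde g+\tilde D\Delta+\rho$. By Taylor's formula and Lemma~\ref{lem:loss}, $\|\rho_i\|\le\frac32\|\Delta_i\|^2$, so $\sum_i\|\rho_i\|=O_P(1)$. Multiply this expansion by the transpose of $E=(I-\tilde P)J$, whose columns lie in $\cX$. By \eqref{eq:kkt} and \eqref{eq:M},
\[
E^Tg=0,\qquad E^T\tilde g=s,\qquad E^T\tilde D\Delta=J^T\tilde M\Delta=J^T\tilde MJb.
\]
Thus $J^T\tilde MJb=-s-E^T\rho$. Given $(W,Y)$, the $nK^2$ entries of $E$ are centered Gaussian variables with standard deviation at most $\|I-\tilde P\|_{op}$. By a union bound and \eqref{eq:proj}, the largest in absolute value is $O_P(\sqrt{\log n})$. We obtain
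\begin{equation}\label{eq:linear}
J^T\tilde MJ\,b=-s+O_P(\sqrt{\log n}).
\end{equation}

\smallskip\noindent
\emph{Step 3: replacing $J^T\tilde MJ$ by $V$.}
Given $(W,Y)$, the matrix $J^T\tilde MJ=\sum_{i,l}z_iz_l\tilde M_{il}$ has mean $\sum_i\tilde M_{ii}=\tilde V$. Each of its entries is a form $z^TAz$, with $A$ an $n\times n$ submatrix of $\tilde M$, and has conditional variance at most $2\|A\|_F^2\le2n$. Therefore $J^T\tilde MJ=\tilde V+O_P(\sqrt n)$.

To compare $\tilde V$ with $V$, note that $M\tilde P=0$ because $\tilde\cX\subset\cX$. Hence, by \eqref{eq:M},
\[
(I-P)^T(D-\tilde D)(I-\tilde P)=M(I-\tilde P)-(I-P)^T\tilde M=M-\tilde M+(\tilde MP)^T.
\]
Lemma~\ref{lem:loss} gives $\|D-\tilde D\|_F\le3\|\Delta\|$. The matrix $\tilde MP$ has rank at most $K$, since its range is $\tilde M\cX=\range(\tilde MJ)$, so $\|\tilde MP\|_F\le\sqrt K\|P\|_{op}$. By \eqref{eq:close} and \eqref{eq:proj} it follows that $\|M-\tilde M\|_F=O_P(1)$. By Cauchy--Schwarz,
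\[
\|V-\tilde V\|_F\le\sum_{i=1}^n\|M_{ii}-\tilde M_{ii}\|_F\le\sqrt n\,\|M-\tilde M\|_F=O_P(\sqrt n).
\]
Since $b=O_P(n^{-1/2})$, equation \eqref{eq:linear} becomes
\begin{equation}\label{eq:Vb}
Vb=-s+O_P(\sqrt{\log n}).
\end{equation}

\smallskip\noindent
\emph{Step 4: standardization.}
The gradients $\nabla L_i$ are $1$-Lipschitz and bounded by $\sqrt2$, so
\[
\|\Gamma-\tilde\Gamma\|_F\le2\sqrt2\sum_{i=1}^n\|\Delta_i\|\le2\sqrt{2n}\,\|\Delta\|=O_P(\sqrt n).
\]
By Lemma~\ref{lem:nondeg}(b), both $\Gamma/n$ and $\tilde\Gamma/n$ lie w.h.p.\ in the compact convex set $\{A:\frac c2I_K\preceq A\preceq2I_K\}$, on which the smooth map $A\mapsto A^{-1/2}$ is Lipschitz. Thus $\Gamma^{-1/2}=O_P(n^{-1/2})$ and $\Gamma^{-1/2}-\tilde\Gamma^{-1/2}=O_P(n^{-1})$.

Put $\xi=-\tilde\Gamma^{-1/2}s$ if $\tilde\Gamma$ is invertible, which is the case w.h.p., and $\xi=(z_1,\dots,z_K)^T$ otherwise. Given $(W,Y)$, the law of $\xi$ is $N(\bm0,I_K)$ in both cases. By \eqref{eq:Vb},
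\[
\Gamma^{-1/2}Vb=\xi+O_P\bigl(\sqrt{\log(n)/n}\bigr).
\]
Together with \eqref{eq:T}, this proves the theorem.
\end{proof}

\subsection{Control of the gradients and Hessians}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:loss}]
Let $\pp$ be the probability vector with entries proportional to $\exp((Qu)_k)$. Each entry is at least $\psi(\|u\|)$, and
\[
Q\nabla L_i(u)=\pp-\sy_i,\qquad\nabla^2L_i(u)=Q^T(\diag(\pp)-\pp\pp^T)Q.
\]
The first bound follows from $\|\pp-\sy_i\|^2\le\|\pp\|^2+\|\sy_i\|^2\le2$. For a unit vector $a\in\R^K$, the vector $\sa=Qa$ is a unit vector orthogonal to $\one$, so $\min_t\|\sa-t\one\|=1$. Hence
\[
a^T\nabla^2L_i(u)a=\min_{t\in\R}\sum_{k}\pp_k(\sa_k-t)^2\in[\psi(\|u\|),1].
\]
In particular $\nabla L_i$ is $1$-Lipschitz, so $\|\pp-\pp'\|\le\|u-u'\|$ for the vector $\pp'$ associated with $u'$. The last bound follows because $\|\diag(\pp-\pp')\|_F=\|\pp-\pp'\|$ and $\|\pp\pp^T-\pp'\pp'^T\|_F\le2\|\pp-\pp'\|$.
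\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nondeg}]
(a) We use \citet[Theorem~II.13]{DS}: for an $m\times p$ matrix with i.i.d.\ $N(0,1)$ entries, $m\ge p$ and $t>0$, each of the events $s_{\min}<\sqrt m-\sqrt p-t$ and $s_{\max}>\sqrt m+\sqrt p+t$ has probability at most $e^{-t^2/2}$. Here $s_{\min}$ and $s_{\max}$ are the extreme singular values.

Let $\eta=(1-\delta^{-1/2})/3$, and fix $\alpha\in(0,1)$ so small that $\sqrt{1-\alpha}\ge1-\eta$ and $\alpha\log(e/\alpha)\le\eta^2/4$. Let $Z=X\Sigma^{-1/2}$, and let $Z_\cI$ consist of the rows of $Z$ indexed by $\cI\subset[n]$. There are at most $(e/\alpha)^{\alpha n}\le e^{\eta^2n/4}$ sets with $|\cI|\ge(1-\alpha)n$, and each satisfies $\sqrt{|\cI|}-\sqrt p\ge2\eta\sqrt n$. By a union bound with $t=\eta\sqrt n$, w.h.p.\ $s_{\min}(Z_\cI)\ge\eta\sqrt n$ for all of them. Also $\|Z\|_{op}\le3\sqrt n$ w.h.p.

Now take $u$ and $v$ as in the statement, and let $r=(\sqrt\tau+1)/\sqrt\alpha$. The set $\cI=\{i:\|u_i\|\le r\}$ has at least $(1-\alpha)n$ elements. The blocks of $v$ are the rows of $ZC$ for some $C\in\R^{p\times K}$, so Lemma~\ref{lem:loss} gives
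\[
v^T\nabla^2F(u)v\ge\psi(r)\|Z_\cI C\|_F^2\ge\psi(r)\eta^2n\|C\|_F^2\ge\tfrac19\psi(r)\eta^2\|v\|^2.
\]

(b) Work on the events of Assumptions \ref{as:Y} and \ref{as:MLE}. Given a unit vector $a\in\R^K$, let $k$ index a smallest entry of $\sa=Qa$. At least $\gamma n$ observations have $\sy_i=e_k$, and at most $\gamma n/2$ have $\|\hat u_i\|>r'=\sqrt{2\tau/\gamma}$. So at least $\gamma n/2$ have both $\sy_i=e_k$ and $\|\hat u_i\|\le r'$. For each of these,
\[
a^Tg_i=\sum_l\hat\pp_{il}(\sa_l-\sa_k)\ge\psi(r')\sum_l(\sa_l-\sa_k)\ge\psi(r')\|\sa-\sa_k\one\|\ge\psi(r').
\]
Hence $a^T\Gamma a\ge\gamma n\,\psi(r')^2/2$ for every unit vector $a$. Take for $c$ the smaller of the constants found in (a) and (b).
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proofA}

The matrix $\hat AR^T=\hat\sB-\hat\sB e_{K+1}\one^T$ is a minimizer in \eqref{eq:mle}, so Theorem~\ref{thm:B} gives $\sT_A\limd N(\bm0,QQ^T)$. Since $QQ^T$ is an orthogonal projection of rank $K$, we get $\|\sT_A\|^2\limd\chi^2_K$. Moreover $R^T\sT_A$ has limiting covariance $I_K-\frac{\one\one^T}{K+1}$, with eigenvalue $1/(K+1)$ on $\one$ and $1$ on $\one^\perp$. The matrix $I_K+\frac{\one\one^T}{\sqrt{K+1}+1}$ has eigenvalues $\sqrt{K+1}$ and $1$ on these spaces. It is therefore the inverse square root of that covariance, which gives the first limit. \qed

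\end{document}
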